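\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\im}{\mathbf{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\vz}{\mathsf{z}}
\newcommand{\aut}{\mathfrak{aut}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
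\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Absolute parallelism via Darboux charts]{Absolute parallelism for $2$-nondegenerate CR structures via Darboux charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Porter and Zelenko attached a bigraded Lie algebra $\g$ to each regular symbol of a $2$-nondegenerate CR structure of hypersurface type. Their main theorem has three parts: every structure with this symbol has a canonical absolute parallelism on a bundle of dimension $\dim\g$; the flat structure has symmetry algebra $\Re\g$; and every structure that is not locally flat has fewer symmetries. We show that the theorem is false in this generality, and we give a short proof of a corrected version. The counterexamples are explicit quartic hypersurfaces, one for each rank of the Levi kernel. The second part holds for all regular symbols. The first and third parts hold when the modified symbol equals the symbol. They hold without that assumption when the Levi kernel has rank one, outside one family of nilpotent symbols. A canonical parallelism always exists on a possibly larger bundle, and $\g$ is always finite-dimensional. The proof cuts the bundle out of the space of jets of Darboux charts. It needs no Spencer complex and does not use Tanaka's geometric prolongation.
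\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}
Let $M$ be a smooth connected manifold with a CR structure of hypersurface type. Thus $H\subset\C TM$ is involutive, $H\cap\overline H=0$, and $D=\Re(H\oplus\overline H)$ has corank one. We assume that the kernel $K\subset H$ of the Levi form has constant rank $r\geq1$, and put $n=\rk H/K$. Bracketing with an extension of $v\in K_x$ gives a linear map
\[
\ad_v:\overline H_x/\overline K_x\longrightarrow H_x/K_x .
\]
We assume throughout that $M$ is \emph{$2$-nondegenerate}, which means that $v\mapsto\ad_v$ is injective. We write $\aut(M)$ for the algebra of infinitesimal symmetries.

Porter and Zelenko \cite{PZ} assembled the Levi form and the maps $\ad_v$ into a \emph{symbol} $\g^0$. For \emph{regular} symbols they defined a flat structure and a bigraded prolongation $\g=\mathfrak U_{\mathrm{bigrad}}(\g^0)$. These notions are recalled in sections \ref{symbolsec} and \ref{universalsec}. Their main theorem \cite[Theorem 3.2]{PZ} makes three assertions about a regular symbol with $\dim\g<\infty$.
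\begin{enumerate}
\item Each structure with constant symbol $\g^0$ determines a bundle $P\to M$ with $\dim_\R P=\dim_\C\g$ and a canonical absolute parallelism on $P$. A diffeomorphism between two such CR manifolds is an equivalence exactly when it is covered by an isomorphism of the parallelisms.
\item The flat structure has symmetry algebra $\Re\g$.
\item Each structure with constant symbol $\g^0$ satisfies $\dim\aut(M)\leq\dim_\C\g$, and equality forces it to be locally flat.
\end{enumerate}
Here \emph{canonical} means that the construction commutes with local CR equivalences, once some linear-algebraic choices have been fixed for the symbol.

\subsection{Earlier prolongation procedures}
Parallelisms in dimension five were found in \cite{IZ,MS,MP}, and for some structures in dimension seven in \cite{Por}. The proof in \cite{PZ} builds a first prolongation from partially defined soldering forms and their torsion tensors. It refers to Tanaka's theory \cite{Tan,Zel} for the later steps, and it sketches (2) and (3). Gregorovi\v c \cite{Gre} also uses Tanaka's procedure, for structures whose model has a simple symmetry group. Doubrov and Zelenko \cite{DZ} treat degenerate pseudo-product structures with a different filtration and a different prolongation.

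The work closest to ours is that of Sykes and Zelenko \cite{SZ}. They pass to the leaf space of the Levi foliation, which is a contact manifold, and run a Tanaka-type prolongation there for a class of real-analytic structures. They also introduce an invariant finer than the symbol, the \emph{modified symbol}. We know of no other proof of (1)--(3) for general regular symbols, and of no earlier correction to these statements.

\subsection{Darboux charts and description of main results}
\emph{We do not prove (1)--(3) as stated, because (1) and (3) are false.} In coordinates $w,z\in\C$ and $a,b,s,t,\zeta\in\C^r$, consider the hypersurface
\begin{equation}\label{Mr}
M_r:\quad \re\Bigl(w+\sum_{i=1}^r\bigl(a_i\bar s_i+b_i\bar t_i+\zeta_i\bar t_i^{\,2}\bigr)\Bigr)+\tau^2=0,
\qquad \tau=\re\Bigl(z+\sum_{i=1}^r\zeta_i\bar s_i\Bigr).
\end{equation}
It has a constant regular symbol, it is not locally flat, and $\dim\aut(M_r)\geq\dim\g+r^2-1$ (Theorem \ref{counter}). For instance, $M_2$ has at least $48$ independent symmetries, while $\dim\g\leq45$.

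The cause is the modified symbol. The Lie derivative along $K$ acts on $\C D/(K\oplus\overline K)$, and the symbol records only the part of this action that maps $\overline H$ to $H$. The computation of the variation of torsion in \cite[Proposition 6.11]{PZ} replaces the whole action by a bracket in $\g^0$. We call a structure \emph{unmodified} if the action does lie in $\g^0$ (Definition \ref{unmod}).

Our main result is Theorem \ref{main}. It gives (2) for every regular symbol, and (1) and (3) for every unmodified structure. When $r=1$ it gives (1) and (3) for \emph{all} structures, unless the symbol is nilpotent and its normal form \cite[Theorem 4.5]{PZ} has exactly one Jordan block of size three. The symbol of $M_1$ is of this kind. In particular, the original theorem holds in full when $\dim M\leq7$. In all remaining cases we obtain a canonical parallelism on a bundle that may be larger. For the excluded symbols with $r=1$ we do not decide whether (1), or the inequality in (3), holds for all structures.

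The proof is short because a contact structure has no local invariants. The jets of Darboux charts form a bundle that already carries a flat form, so there are no soldering forms to extend. It remains only to write down equations for a subbundle. Two functions can be read off from the flat form. All further equations are built from their derivatives, and a single commutator computation (Lemma \ref{key}) handles every order.

Several ingredients are borrowed. The use of the contact leaf space and of the modified symbol comes from \cite{SZ}. The flat form on jets of charts is due to Gelfand and Kazhdan \cite{GK}; see also \cite{BR}. Normalizing frames inside a flat ambient geometry is Cartan's method of moving frames, whose graded version is developed in \cite{DMM}. The argument with the grading element in \S\ref{part3} is standard, and \cite{PZ} uses it for the same purpose. The hypersurfaces \eqref{Mr} are $2$-nondegenerate models in the sense of \cite{GKS}. Related examples with nilpotent symbols appear in \cite{KKS}, and we have not checked whether $M_1$ is equivalent to one of them.

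\section{CR symbols inside the contact algebra}\label{symbolsec}

We first recall the definitions of \cite{PZ}. For $x\in M$ put
\[
\g_{-2,0}(x)=\C T_xM/\C D_x,\qquad \g_{-1,1}(x)=H_x/K_x,\qquad \g_{-1,-1}(x)=\overline H_x/\overline K_x .
\]
The bracket of vector fields makes their sum a bigraded Heisenberg algebra $\g_-(x)$ with a conjugation. The maps $\ad_v$, extended by zero, form a space $\g_{0,2}(x)$ of derivations, with conjugate $\g_{0,-2}(x)$. Let $\g_{0,0}(x)$ consist of all derivations that preserve the bigrading and normalize $\g_{0,\pm2}(x)$. The \emph{symbol} at $x$ is the sum of these six spaces.

We assume that all these symbols are isomorphic to a fixed $\g^0=\g_-\oplus\g_0$. A single subscript always refers to the first weight. We also assume that $\g^0$ is \emph{regular}, that is, $[\g_{0,2},\g_{0,-2}]\subset\g_{0,0}$. The \emph{flat structure} is the invariant CR structure defined by the subalgebra $\g_{-1,1}\oplus\g_{0,0}\oplus\g_{0,2}$ on the simply connected homogeneous space of the pair $(\Re\g^0,\Re\g_{0,0})$.

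The isomorphisms of $\g^0$ with the symbols of $M$ that commute with conjugation form a principal bundle $P^0\to M$ with structure algebra $\Re\g_{0,0}$. A local section of $P^0$ turns each $y\in\g_{-1}$ into a section $Y_y$ of $\C D/(K\oplus\overline K)$. For $v\in K_x$, extended to a section $V$ of $K$, define $\Delta_v\in\operatorname{End}\g_{-1}$ by
\begin{equation}\label{Delta}
[V,Y_y]\equiv Y_{\Delta_vy}\pmod{K\oplus\overline K}\quad\text{at }x.
\end{equation}

\begin{definition}\label{unmod}
The structure is \emph{unmodified} if every $\Delta_v$ is the restriction of an element of $\g_0$.
\end{definition}

This does not depend on the section. In the language of \cite{SZ}, it says that the modified symbol equals $\g^0$.

Let $\fc=\C[[p_1,\dots,p_n,q_1,\dots,q_n,u]]$ be the algebra of formal contact Hamiltonians, with the Lagrange bracket
\[
[f,g]=f_q\cdot g_p-f_p\cdot g_q+(f-p\cdot f_p)\,g_u-f_u\,(g-p\cdot g_p).
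\]
In particular
\[
[g,p_a]=g_{q_a},\qquad [q_a,g]=g_{p_a}+q_ag_u,\qquad [1,g]=g_u .
\]
Give $p^Iq^Ju^m$ the biweight $(|I|+|J|+2m-2,\ |I|-|J|)$, and put $\fc^k=\prod_{i\geq k}\fc_i$. We identify $\g_{-2}$, $\g_{-1,1}$ and $\g_{-1,-1}$ with the constants, the linear forms in $p$ and the linear forms in $q$. Only constants commute with $\g_{-1}$.

We use the classical fact that $\bigoplus_k\fc_k$ is the universal algebraic prolongation of the Heisenberg algebra \cite{Tan,Yam}. This means the following. Call a graded Lie algebra with negative part $\g_-$ \emph{nondegenerate} if no nonzero element of nonnegative weight commutes with $\g_-$. Every such algebra has a unique graded embedding into $\fc$ that is the identity on $\g_-$. It follows that $\fc_0$ is the algebra of graded derivations of $\g_-$, that the embedding of a bigraded algebra respects biweights, and that conjugation extends to $\fc$ with $\overline{\fc_{i,j}}=\fc_{i,-j}$.

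Thus $\g_{0,2}$ is a space of quadratic forms in $p$, and $\g_{0,-2}$ is a space of quadratic forms in $q$. The algebra $\g_{0,0}$ contains the elements $E_1$ and $E_2$ that act on $\fc_{i,j}$ by $i$ and by $j$. The element $E_1$ is real.

We record two formulas, in which juxtaposition is the product of polynomials. Let
\begin{equation}\label{hform}
h=uL+\sum_i\lambda_iS_i\in\fc_{1,1},\qquad L\in\g_{-1,1},\quad \lambda_i\in\g_{-1,-1},\quad S_i\in\fc_{0,2}.
\end{equation}
Then for $S\in\fc_{0,2}$, $T\in\fc_{0,-2}$ and $\mu\in\g_{-1,-1}$,
\begin{align}
[h,S]&=LS+\sum_i[\lambda_i,S]\,S_i,\label{hS}\\
[\mu,[h,T]]=[[\mu,h],T]&=-\mu\,[T,L]-\sum_i\lambda_i\,[T,[\mu,S_i]]-[\mu,L]\,T.\label{hT}
\end{align}

\section{The algebraic prolongation and existence of absolute parallelism}\label{universalsec}

By definition \cite[Definition 3.1]{PZ}, $\g$ is the largest nondegenerate bigraded Lie algebra that has $\g^0$ as its part of nonpositive first weight and satisfies $\g_1=\g_{1,-1}\oplus\g_{1,1}$. We compare it with a bigraded vector space $\fw=\g^0\oplus\fw_1\oplus\fw_2\oplus\cdots$, where $\fw_1=\fw_{1,-1}\oplus\fw_{1,1}$ and
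\begin{align*}
\fw_{1,\pm1}&=\{h\in\fc_{1,\pm1}:\ [h,\g_{-1,\pm1}]\subset\g_{0,\pm2},\ \ [h,\g_{0,\pm2}]=0\},\\
\fw_k&=\{h\in\fc_k:\ [h,\g_{-1}]\subset\fw_{k-1}\},\qquad k\geq2 .
\end{align*}
The first condition on $h\in\fw_{1,1}$ says that $h$ has the form \eqref{hform} with $S_1,\dots,S_r$ a basis of $\g_{0,2}$.

\begin{lem}\label{alg}
We have $\fw_2\subset\fc_{2,0}$ and $\fw_k=0$ for $k\geq3$. Moreover,
\begin{equation}\label{gk}
\g_1=\{h\in\fw_1:[h,\g_{0,2}\oplus\g_{0,-2}]\subset\fw_1\},\qquad
\g_k=\{h\in\fc_k:[h,\g_{-1}]\subset\g_{k-1}\}\quad(k\geq2).
\end{equation}
In particular $\g\subset\fw$, and both are finite-dimensional.
\end{lem}

\begin{proof}
Fix $0\neq S\in\g_{0,2}$. By conjugation it is enough to consider positive second weights.

An element of $\fw_{2,4}$ commutes with $\g_{-1}$, so it is zero. An element $f\in\fw_{2,2}$ commutes with all $p_a$, so $f=uS'$ with $S'\in\fc_{0,2}$. By \eqref{hS}, $0=[[q_a,f],S]=(SS')_{p_a}$ for all $a$. Hence $f=0$, and $\fw_2\subset\fc_{2,0}$.

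In the same way $\fw_{3,j}=0$ for $j\geq3$, and any $f\in\fw_{3,1}$ has the form $u^2L$. Since $1\in[\g_{-1},\g_{-1}]$, we have $2uL=[1,f]\in\fw_{1,1}$. Then $LS=0$ by \eqref{hS}. So $\fw_3=0$, and the higher $\fw_k$ vanish too.

Let $\g'$ be the sum of $\g^0$ and the spaces defined recursively by the right-hand sides of \eqref{gk}. Any algebra allowed in the definition of $\g$ embeds in $\fc$. Its part of weight one is a $\g_0$-module with no components of biweight $(1,\pm3)$, so it lies in $\g'_1$. Hence the whole algebra lies in $\g'$.

It remains to show that $\g'$ is a subalgebra. The spaces $\fw_1$ and $\g_1'$ are stable under conjugation and under $\g_{0,0}$, which contains $E_2$. For $h\in\g'_{1,1}$, $S\in\g_{0,2}$, $T\in\g_{0,-2}$ and $\mu\in\g_{-1,-1}$, the Jacobi identity and regularity give
\begin{gather*}
[[h,\mu],S]=[h,[\mu,S]]\in\g_{0,2},\qquad [[h,\mu],T]=[[h,T],\mu]\in\g_{0,-2},\\
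[[h,T],S]=[h,[T,S]]\in\fw_1 .
\end{gather*}
The first line says that $[h,\mu]\in\g_{0,0}$, and the second gives $[h,T]\in\g_1'$. So $[\g'_1,\g_{-1}]\subset\g_0$ and $[\g_1',\g_0]\subset\g_1'$. The inclusions $[\g'_i,\g'_j]\subset\g'_{i+j}$ for $i,j\geq0$ now follow by induction on $i+j$, on bracketing with $\g_{-1}$. This suffices, because $\g_{-1}$ generates $\g_-$.
\end{proof}

When $r=1$, choose generators $S\in\g_{0,2}$ and $T\in\g_{0,-2}$, and define
\[
R\in\operatorname{End}\g_{-1,-1},\qquad R\mu=[T,[\mu,S]].
\]
Up to conjugation and a nonzero factor, $R$ is the square of the antilinear operator $A$ of \cite{PZ}.

\begin{thm}\label{main}
Let $\g^0$ be any regular symbol.
\begin{enumerate}[\rm(a)]
\item Statement {\rm(1)} and the inequality in {\rm(3)} hold with $\fw$ in place of $\g$.
\item Statement {\rm(2)} holds.
\item Statements {\rm(1)} and {\rm(3)} hold in each of the following cases:
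\begin{enumerate}[\rm(i)]
\item for the unmodified structures, which include the flat one;
\item for all structures, if $\g_1=\fw_1$;
\item for all structures, if $r=1$ and $R$ is not a nilpotent operator of rank one.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{thm}\label{counter}
For each $r\geq1$ the hypersurface \eqref{Mr} is $2$-nondegenerate, with Levi kernel of rank $r$ and constant regular symbol. It is not locally flat, and
\[
\dim\aut(M_r)\geq\dim_\C\g+r^2-1 .
\]
Hence {\rm(3)} fails for every $r\geq1$, and {\rm(1)} fails for every $r\geq2$.
\end{thm}

Theorem \ref{main} is proved in section \ref{proofsec}. Section \ref{rankone} is needed only for case (iii). Section \ref{examplesec} proves Theorem \ref{counter} and is not used elsewhere.

\section{Regular symbols with $\dim_\C\g_{0,\pm2}=1$}\label{rankone}

\begin{lem}\label{one}
Let $r=1$.
\begin{enumerate}[\rm(a)]
\item If $R$ is scalar, then $\g_1=\fw_1$.
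\item Suppose that $R$ is neither scalar nor nilpotent of rank one. Let $B,B'\in\fc_{0,0}$. If $h$, $[h,T+B]$ and $[h,S+B']$ all lie in $\fw_1$, then $h=0$. In particular $\g_1=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Define maps $\tr_\pm:\fc_{1,\pm1}\to\g_{-1,\pm1}$ by
\[
\tr_+h=[1,h]+\sum_a[q_a,[h,p_a]],\qquad \tr_-h=-[1,h]+\sum_a[p_a,[h,q_a]].
\]
Each is built from a generator of $\g_{-2}$ and a pair of bases dual with respect to it. Their kernels are therefore stable under $\fc_{0,0}$ and are exchanged by conjugation.

For $h=uL+\lambda S$ we have $\tr_+h=L+[\lambda,S]$, and \eqref{hS} reads $[h,S]=(\tr_+h)S$. Thus $\fw_{1,1}$ consists of the elements $h_\lambda=\lambda S-u[\lambda,S]$. By conjugation,
\begin{equation}\label{wminus}
\fw_{1,-1}=\{h\in\fc_{1,-1}:\ [\g_{-1,-1},h]\subset\C T,\ \ \tr_-h=0\}.
\end{equation}
Formula \eqref{hT} becomes
\begin{equation}\label{RT}
[\mu,[h_\lambda,T]]=\mu\,R\lambda-\lambda\,R\mu+[\mu,[\lambda,S]]\,T .
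\end{equation}
Put $\mu=q_a$, differentiate in $q_a$, sum over $a$, and subtract $[1,[h_\lambda,T]]=R\lambda$. The result is
\begin{equation}\label{trace}
\tr_-[h_\lambda,T]=nR\lambda-(\tr R)\lambda .
\end{equation}
If $R$ is scalar, these three formulas give $[h_\lambda,T]\in\fw_{1,-1}$. With \eqref{gk} and conjugation, this proves (a).

For (b), write $h=h_\lambda+h'$ with $h'\in\fw_{1,-1}$. By symmetry it is enough to show that $\lambda=0$. We know that
\begin{equation}\label{hyp}
[h_\lambda,T]+[h',B]\in\fw_{1,-1}.
\end{equation}
Since $\tr_-[h',B]=0$, formula \eqref{trace} gives $nR\lambda=(\tr R)\lambda$.

Identify $S$ and $T$ with their Hessian matrices, which have the same rank. Then $R=TS$, and regularity says that $TST=\alpha T$ for some $\alpha$. So $R^2=\alpha R$. If $\alpha\neq0$, then $R/\alpha$ is a projection of rank $k$ with $0<k<n$. The number $k/n$ is not one of its eigenvalues, so $\lambda=0$.

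If $\alpha=0$, then $R\lambda=0$ and $\rk R\geq2$. The Frobenius inequality $\rk TS+\rk ST\leq\rk S+\rk TST$ gives $\rk T\geq4$. Also
\[
[\mu,[h',B]]=[[\mu,h'],B]+[h',[\mu,B]]\in\C[T,B]+\C T .
\]
Bracketing \eqref{hyp} with $\mu$ and using \eqref{RT}, we find that $\lambda\,R\mu\in\C[T,B]+\C T$ for all $\mu$. If $\lambda\neq0$, these products form a space of dimension at least two, so $T$ is one of them. This contradicts $\rk T\geq4$.
\end{proof}

\section{Calculation of the prolongation and the symmetries of $M_r$}\label{examplesec}

In this section we prove Theorem \ref{counter}. Put $\epsilon=1$ if $r=1$, and $\epsilon=0$ otherwise.

\subsection{The symbol}
Write \eqref{Mr} as $\rho=\re w+\varphi=0$. The bundle $H$ is spanned by the fields $Y_\xi=\partial_\xi-2\varphi_\xi\partial_w$, where $\xi$ runs over the coordinates other than $w$. The Levi matrix is $(\varphi_{\xi\bar\eta})$, and
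\[
\varphi_{a_i}=\tfrac12\bar s_i,\qquad \varphi_{b_i}=\tfrac12\bar t_i,\qquad \varphi_z=\tau,\qquad
\varphi_{\zeta_i}=2\bigl(\varphi_{a_i}\varphi_z+\varphi_{b_i}^2\bigr).
\]
By the first three formulas, the Levi matrix in the variables $(a,b),\,z,\,(s,t)$ is block anti-triangular and invertible. By the last one, $K$ is spanned by the $r$ fields
\[
V_i=Y_{\zeta_i}-2\bigl(\varphi_zY_{a_i}+\varphi_{a_i}Y_z+2\varphi_{b_i}Y_{b_i}\bigr).
\]
They satisfy $[V_i,\overline Y_\eta]=2(\varphi_{z\bar\eta}Y_{a_i}+\varphi_{a_i\bar\eta}Y_z+2\varphi_{b_i\bar\eta}Y_{b_i})$. Let $\va_i,\vb_i,\vz\in\g_{-1,1}$ be the classes of $Y_{a_i},Y_{b_i},Y_z$. Then at every point the maps $\ad_{V_i}$ are nonzero multiples of the independent quadratic forms
\[
S_i=\va_i\vz+\vb_i^2,\qquad 1\leq i\leq r.
\]
So $M_r$ is $2$-nondegenerate, and $\g_{0,-2}$ is spanned by $T_i=\bar\va_i\bar\vz+\bar\vb_i^2$.

Put $N=\langle\va_i,\vb_i\rangle$ and $U=N\oplus\C\vz$. The restriction of the Levi form to $U$ has kernel $N$, and $\varphi_{z\bar z}=\frac12$. The basis of $N$ can therefore be completed to $2r$ hyperbolic pairs orthogonal to $\vz$. This shows that the symbol is constant.

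Normalize $[\bar\vz,\vz]=1$. Then $[T_j,S_i]=\bar\va_j\va_i$, which commutes with all $S_k$ and $T_k$. So the symbol is regular.

\subsection{The prolongation}
Let $h=uL+\sum\lambda_iS_i\in\g_{1,1}$. Since $[h,S_1]=0$, formula \eqref{hS} shows that $LS_1$ is a polynomial in elements of $U$. Hence $L\in\kappa\vz+N$ for some $\kappa\in\C$. We have $[T_1,\vz]=\bar\va_1$ and $[T_1,N]=0$, so \eqref{hT} gives
\[
\bar\va_1\Bigl(\kappa\mu+\sum_i[\mu,\va_i]\lambda_i\Bigr)\in\g_{0,-2}\qquad\text{for all }\mu\in\g_{-1,-1}.
\]
Every nonzero form in $\g_{0,-2}$ has rank at least three, so the expression in parentheses vanishes. A nonzero $\mu$ that commutes with all $\va_i$ gives $\kappa=0$. Then all $\lambda_i$ vanish, and $L=0$ by \eqref{hS}. Thus $\g_1=0$ and $\g=\g^0$.

Next, $\Re\g_{0,0}$ is the sum of $\R E_1$ and the space of skew-Hermitian operators $B$ on $\g_{-1,1}$ that preserve $\langle S_i\rangle$. Such a $B$ preserves $U=[\g_{-1,-1},\g_{0,2}]$, and hence $N$. So $B\vz=\im\beta\vz+\nu$ with $\beta\in\R$ and $\nu\in N$. The equation $BS_i=\sum_j\sigma_{ij}S_j$ splits into
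\[
B\va_i+\im\beta\va_i=\sum_j\sigma_{ij}\va_j,\qquad \va_i\nu+2\vb_i\,B\vb_i=\sum_j\sigma_{ij}\vb_j^2 .
\]
Setting $\va_i=\vb_i=0$ in the second equation shows that $\sigma$ is diagonal. Then every $\vb_i$ divides $\nu$, so $\nu=0$ unless $r=1$, in which case $\nu\in\C\vb_1$.

Thus $B|_U$ is determined by $\beta$, the $\sigma_{ii}$ and $\nu$, which make up $1+2r+2\epsilon$ real parameters. The skew-Hermitian operators that vanish on $U$ correspond to skew-Hermitian forms on $\g_{-1,1}/U\cong\C^{2r}$, and add $4r^2$ parameters. Since $\dim M_r=10r+3$, we obtain
\begin{equation}\label{upper}
\dim\g=\dim M_r+\dim\g_{0,0}\leq4r^2+12r+5+2\epsilon .
\end{equation}

\subsection{The symmetries}
We describe holomorphic vector fields by the variations $\delta$ of the coordinates. Call a function \emph{removable} if it equals $\re(F+\sum F_i'\bar s_i+\sum F_i''\bar t_i)$ with $F,F'_i,F''_i$ holomorphic. If $\delta\rho$ is removable, then subtracting $F,F',F''$ from $\delta w,\delta a,\delta b$ produces a symmetry.

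Put $\chi=\re\sum\zeta_i\bar t_i^{\,2}+\tau^2$. In each row of the table below, $\delta s$ and $\delta t$ are affine in $(s,t)$, so $\delta(\rho-\chi)$ is removable. The middle column shows that $\delta\chi$ is removable too. Here $\alpha,\beta\in\C^r$, the matrix $(\gamma_{jk})_{0\leq j,k\leq r}$ is Hermitian, $s_0=1$, and unlisted variations are zero.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|l|l|c|}
\hline
\text{vector field}&\delta\chi&\text{real parameters}\\ \hline
\delta s=\alpha,\ \ \delta t=\beta,\ \ \delta z=-\sum\bar\alpha_i\zeta_i
 &2\re\sum\bar\beta_i\zeta_i\bar t_i&4r\\
\delta z=\im\sum_k\gamma_{0k}s_k,\ \ \delta\zeta_j=\im\sum_k\gamma_{jk}s_k
 &\re\sum t_j^2\,\overline{\delta\zeta_j}&(r+1)^2\\
\delta s_i=2\alpha_is_i,\ \ \delta t_i=\alpha_it_i,\ \ \delta\zeta_i=-2\bar\alpha_i\zeta_i
 &0&2r\\
\delta z=1&2\tau&1\\
\delta z=2\alpha t,\ \ \delta t=-\alpha s\quad(\text{only if }r=1)
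 &2\re(\alpha zt+\alpha\zeta t\bar s+\bar\alpha z\bar t\,)&2\epsilon\\ \hline
\end{array}
\]
There are two more families. One is the dilation in which $w$ has weight $2$, $\zeta$ has weight $0$, and the other coordinates have weight $1$. The other is $(\delta w,\delta a,\delta b)^{\mathsf T}=\im\,\Gamma\,(1,s,t)^{\mathsf T}$, with $\Gamma$ Hermitian of size $2r+1$.

The fields in the table and the dilation have independent $(z,s,t,\zeta)$-components, and the last family has no such components. A holomorphic field that vanishes on a real hypersurface is zero. Therefore
\[
\dim\aut(M_r)\geq4r+(r+1)^2+2r+1+2\epsilon+1+(2r+1)^2=5r^2+12r+4+2\epsilon .
\]
With \eqref{upper}, this is the inequality of Theorem \ref{counter}.

The second row contains the symmetry
\[
\im\,\bigl(s_1\,\partial_{\zeta_1}+t_1^2\,\partial_{a_1}\bigr).
\]
It vanishes at the origin, and its linear part takes values in $K_0=\langle\partial_{\zeta_i}\rangle$. So it acts trivially on $\g_{-1}(0)$. In the flat structure, Theorem \ref{main}(b) and the equality $\g=\g^0$ show that the isotropy algebra is $\Re\g_{0,0}$, which acts faithfully on $\g_{-1}$. Hence $M_r$ is not locally flat.

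Finally, (1) implies the inequality in (3), as we recall at the end of \S\ref{higher}. So (1) fails when $r\geq2$. \qed

\section{Proof of Theorem \ref{main}}\label{proofsec}

Let $\fs=\fw$ for part (a) and $\fs=\g$ for part (c). In both cases
\begin{equation}\label{sk}
\fs_{k+1}=\{h\in\fc_{k+1}:[h,\g_{-1}]\subset\fs_k\}\quad(k\geq1),\qquad \fs_k=0\quad(k\geq3).
\end{equation}
For each $k\geq0$ fix a complement $\fn_k$ to $\fs_k$ in $\fc_k$ that is bigraded and stable under conjugation. We also fix bases and Hermitian inner products in the finite-dimensional spaces that occur below. These choices depend only on the symbol, and we make no others.

\subsection{Proof of statement (1)}

\subsubsection{The bundle of Darboux charts}\label{charts}
Let $\mathbb H$ be the Heisenberg group with Lie algebra $\Re\g_-$, origin $0$, and its left-invariant contact distribution. Then $\Re\fc$ is the algebra of Taylor series at $0$ of contact vector fields. We take the bracket opposite to that of vector fields, so that $\Re\g_-$ generates the left translations. The infinite jets of contact maps fixing $0$ form the semidirect product of the graded automorphism group of $\Re\g_-$ with $C^1$, where $C^k=\exp\Re\fc^k$.

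A \emph{Darboux chart} is a submersion $\psi$ from an open subset of $M$ to $\mathbb H$ that pulls the contact distribution back to $D$. The Levi form has constant rank, so such charts exist near every point by the Darboux theorem. Their fibers are tangent to $\Re(K\oplus\overline K)$, and any two of them differ locally by a contact map.

Let $\F$ be the set of pairs $(x,j_x^\infty\psi)$ such that $\psi(x)=0$ and the isomorphism $\g_-\cong\g_-(x)$ induced by $\psi$ belongs to $P^0$. It is a principal bundle $\pi:\F\to M$ with structure algebra $\Re(\g_{0,0}\oplus\fc^1)$. It is also the projective limit of the finite-dimensional manifolds $\F^k=\F/C^{k+1}$, with $\F^0=P^0$. A scalar function or form on $\F$ always means one pulled back from some $\F^k$.

Fix one chart $\psi_0$, and write each chart $\psi$ through $\psi_0=\phi\circ\psi$ with $\phi$ a contact map. A curve in $\F$ then gives a curve $\phi_t$. Define $\omega$ on its velocity to be the Taylor series at $0$ of $\frac{d}{dt}\big|_{t=0}\phi_0^{-1}\circ\phi_t$. This $\Re\fc$-valued form does not depend on $\psi_0$, and we extend it complex linearly.

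Being a logarithmic derivative, $\omega$ has the usual properties \cite{GK,BR}. It reproduces the generators of the fundamental vector fields, the right action of $g$ transforms it into $\Ad_g^{-1}\omega$, and
\begin{equation}\label{MC}
\omega([X,Y])=X\omega(Y)-Y\omega(X)+[\omega(X),\omega(Y)].
\end{equation}
Its negative part is $\psi_*\circ\pi_*$. So $\omega(X)\in\fc^0$ exactly when $X$ lies over $K\oplus\overline K$, and $\omega_{-2}=\omega_{-1,-1}=0$ on vectors over $H$.

Pull \eqref{MC} back by a local section of $\F$ and apply it to the fields in \eqref{Delta}. Its component of weight $-1$ reads $\Delta_vy=[\omega_0(v),y]$. The part of $\Delta_v$ of biweight $(0,2)$ is $\ad_v$ by definition. The part of biweight $(0,-2)$ vanishes because $H$ is involutive. On vertical vectors $\omega_0$ takes values in $\g_{0,0}$. Hence
\begin{equation}\label{overK}
\omega_0(X)\in\ad_v+\,\fc_{0,0}\subset\g_{0,2}\oplus\fc_{0,0}\qquad\text{whenever }\pi_*X=v\in K,
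\end{equation}
and $\omega_0(X)\in\g_0$ if the structure is unmodified. The same computation with the Maurer--Cartan form of a Lie group with algebra $\Re\g^0$ shows that the flat structure is unmodified.

By \eqref{overK} and $2$-nondegeneracy, $\omega$ followed by the projection along $\fn_0$ is an isomorphism of each space $\C T_\psi\F$ onto $\g^0\oplus\fc^1$. So each $a\in\g^0\oplus\fc^1$ determines a vector field $X_a$ and a function $\Omega(a)$ by
\[
\omega(X_a)=a+\Omega(a),\qquad \Omega(a)\in\fn_0 .
\]
For $a\in\g_{0,0}\oplus\fc^1$, the field $X_a$ is fundamental and $\Omega(a)=0$. For $v\in\g_0$ we have $\Omega(v)\in\fc_{0,0}$, and $\Omega(v)=0$ if the structure is unmodified.

For $h\in\fc^1$ and $a\in\g_{-1}\oplus\g_0$, equation \eqref{MC} becomes
\begin{equation}\label{comm}
\omega([X_h,X_a])=X_h\Omega(a)+b,\qquad b=[h,a+\Omega(a)].
\end{equation}
Projecting along $\fn_0$, we see that
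\begin{equation}\label{comm2}
[X_h,X_a]=X_b\quad\text{and}\quad X_h\Omega(a)=0\qquad\text{if }b\in\fc^1 .
\end{equation}
In particular, for $v\in\g_0$ the function $\Omega(v)$ descends to $P^0$.

\begin{definition}
Let $W$ be a finite-dimensional vector space. A function $f:\F\to W$ has \emph{order} $k\geq1$ and \emph{leading part} $\sigma:P^0\to\Hom(\fc_k,W)$ if $X_hf=\sigma(h_k)$ for all $h\in\fc^k$. It is \emph{normalizing} if it takes values in $\Re(\fc_k/\fs_k)$ and $\sigma$ is the quotient map $\fc_k\to\fc_k/\fs_k$.
\end{definition}

\begin{lem}\label{key}
Let $f$ have order $k$ and leading part $\sigma$.
\begin{enumerate}[\rm(a)]
\item If $y\in\g_{-1}$, then $X_yf$ has order $k+1$ and leading part $h\mapsto\sigma([h,y])$.
\item If $v\in\g_0$ and $\sigma$ is constant, then $X_vf$ has order $k$ and leading part $h\mapsto\sigma([h,v+\Omega(v)])$.
\item If $\ker\sigma=\fs_k$ at every point, then $f$ canonically determines a normalizing function of order $k$.
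\end{enumerate}
\end{lem}

\begin{proof}
Take $h\in\fc^{k+1}$ and $a=y$ in (a), or $h\in\fc^k$ and $a=v$ in (b). In both cases $X_hf$ is constant and $b\in\fc^k$. So \eqref{comm2} gives
\[
X_hX_af=X_aX_hf+X_bf=\sigma(b_k).
\]
For (c), regard $\sigma$ as an injective map on $\fc_k/\fs_k$, and take the real part of $(\sigma^*\sigma)^{-1}\sigma^*f$.
\end{proof}

\subsubsection{The first normalization}
By \eqref{overK}, the value of $\omega_{0,-2}$ on a vector $X$ over $H$ depends only on $\omega_{-1,1}(X)$. Call this value $Q_a$ when $\omega_{-1,1}(X)=p_a$. Since $H$ is involutive, the component of \eqref{MC} of biweight $(-1,-1)$ gives $[Q_a,p_b]=[Q_b,p_a]$, that is, $\partial Q_a/\partial q_b=\partial Q_b/\partial q_a$. So there is a unique cubic form in $q$, that is, a function $c:\F\to\fc_{1,-3}$, with
\begin{equation}\label{cubic}
\omega_{0,-2}=[\omega_{-1,1},c]\qquad\text{on vectors over }H.
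\end{equation}
On such vectors the action of $\exp h\in C^1$ fixes $\omega_{-1}$ and adds $[\omega_{-1,1},h_1]$ to $\omega_0$. It therefore adds $h_{1,-3}$ to $c$.

The following functions have order one. Here $S$ runs over a basis of $\g_{0,2}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|}
\hline
\text{function}&\text{leading part}\\ \hline
\bar c&h_{1,3}\\
\Omega_{0,2}(p_a)\bmod\g_{0,2}&-[h_{1,1},p_a]\bmod\g_{0,2}\\
X_S\bar c-[\bar c,\Omega(S)]&[h_{1,1},S]\\ \hline
\end{array}
\]
The first row was just proved. The second is the $(0,2)$-component of \eqref{comm}, whose left side lies in $\g_{0,2}$ by \eqref{overK}. The third follows from Lemma \ref{key}(b), because $[h,S+\Omega(S)]_{1,3}=[h_{1,1},S]+[h_{1,3},\Omega(S)]$.

The common kernel of these leading parts and their conjugates is $\fw_1$. Lemma \ref{key}(c) thus gives a normalizing function $f$ of order one for $\fs=\fw$. This serves part (a) and case (ii). By Lemma \ref{one}(a), it also serves case (iii) when $R$ is scalar.

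In the other cases consider the tuple $(f,X_vf)$, where $v$ runs over bases of $\g_{0,2}$ and $\g_{0,-2}$. By Lemma \ref{key}(b), its leading part is
\[
h\longmapsto\bigl(h,\ [h,v+\Omega(v)]\bigr)\bmod\fw_1 .
\]
Its kernel is $\g_1$ at every point. This follows from \eqref{gk} in case (i), and from Lemma \ref{one}(b) in case (iii). So Lemma \ref{key}(c) applies again.

In every case we now have a canonical normalizing function $f_1$ of order one. We replace its components in $\fc_{1,-3}$ and $\fc_{1,3}$ by $c$ and $\bar c$. It remains normalizing, and now $f_1=0$ implies $c=0$.

\subsubsection{Higher normalizations and the parallelism}\label{higher}
Let $f_k$ be normalizing of order $k$, and let $y$ run over a basis of $\g_{-1}$. By Lemma \ref{key}(a) and \eqref{sk}, the tuple $(X_yf_k)$ has order $k+1$, and its leading part has kernel $\fs_{k+1}$. Lemma \ref{key}(c) turns it into a normalizing function $f_{k+1}$. Put
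\[
P=\{f_1=f_2=\cdots=0\}\subset\F .
\]

The function $f_k$ descends to $\F^k$. The space $\Re\fc_k$ acts simply transitively on the fibers of $\F^k\to\F^{k-1}$, and $h$ adds its class modulo $\fs_k$ to $f_k$. Hence $P^k=\{f_1=\dots=f_k=0\}\subset\F^k$ is an affine bundle over $P^{k-1}$ modeled on $\Re\fs_k$. By \eqref{sk}, $P\cong P^2$. So $P$ is a bundle over $M$ of dimension $\dim_\C\fs$.

If $X\in\C TP$ and $h=\omega(X)$ lies in $\fc^k$ with $k\geq1$, then $X=X_h$ and $X_hf_k=0$. Thus
\begin{equation}\label{lead}
X\in\C TP,\quad\omega(X)\in\fc^k,\quad k\geq1\quad\Longrightarrow\quad\omega_k(X)\in\fs_k .
\end{equation}
Let $\theta$ be the projection of $\omega|_P$ to $\Re\fs$ along $\prod_k\Re\fn_k$. If $\theta(X)=0$, then $X=X_h$ with $h\in\prod_{k\geq1}\fn_k$. By \eqref{lead}, $h$ cannot have a lowest nonzero component, so $X=0$. As the dimensions agree, $\theta$ is an absolute parallelism.

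A local CR equivalence carries Darboux charts to Darboux charts. It preserves $\omega$, $c$ and all $X_a$, and hence $P$ and $\theta$. Conversely, $c=0$ on $P$, so \eqref{cubic} gives
\[
\{X\in\C TP:\pi_*X\in H\}\subset\{\theta_{-2}=\theta_{-1,-1}=\theta_{0,-2}=0\}.
\]
Both sides have codimension $1+n+r$, so they are equal. The vertical bundle of $P\to M$ is the intersection of this subbundle with its conjugate. Therefore an isomorphism of parallelisms locally covers a diffeomorphism of the bases, and any diffeomorphism it covers preserves $H$. This proves (1) with $\fs$ in place of $\g$.

Since $(P,\theta)$ is canonical, each $\xi\in\aut(M)$ lifts to a field $\hat\xi$ on $P$ that commutes with the frame dual to $\theta$. If $\hat\xi$ vanishes at one point, it vanishes on the connected component of that point, and then $\xi=0$. So evaluation at any point of $P$ is injective, and
\begin{equation}\label{bound}
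\dim\aut(M)\leq\dim P .
\end{equation}

\subsection{Proof of statement (2)}\label{part2}
By Lemma \ref{alg},
\[
\fq=\g_{-1,1}\oplus\g_{0,0}\oplus\g_{0,2}\oplus\g_1\oplus\g_2=\bigoplus_{i+j\geq0}\g_{i,j},
\]
so $\fq$ is a subalgebra. It defines an invariant CR structure on the local homogeneous space of the pair $\bigl(\Re\g,\Re(\fq\cap\bar\fq)\bigr)$. The action of $\Re\g$ is faithful: a nonzero ideal is stable under $\g_{-1}$, so it cannot lie in $\fq\cap\bar\fq\subset\fc^0$.

The subalgebra $\Re\g^0$ is already transitive, and $\fq\cap\g^0=\g_{-1,1}\oplus\g_{0,0}\oplus\g_{0,2}$. So this CR structure is the flat one. It is unmodified, so \eqref{bound} applies with $\fs=\g$. Hence every small connected open subset of the flat model has symmetry algebra exactly $\Re\g$. The model is simply connected, so these local symmetries extend to all of it.

\subsection{Proof of statement (3)}\label{part3}
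Let $\fs=\g$. The inequality is \eqref{bound}. Suppose that equality holds, and fix $x\in M$ and a point $\psi\in P$ over $x$.

For $\xi\in\aut(M)$, the element $j(\xi)=\omega_\psi(\hat\xi)$ is the Taylor series of the contact field $\psi_*\xi$. Hence $-j$ is a homomorphism of Lie algebras, and it is injective by the proof of \eqref{bound}. Let $\fa\subset\fc$ be the complexification of its image. By the equality of dimensions, $\fa=\omega(\C T_\psi P)$. In particular $\aut(M)$ is transitive at $x$.

Consider the graded subalgebra $\gr\fa\subset\fc$ formed by the lowest components of elements of $\fa$. Since $P\to P^0$ is a submersion, its negative part is $\g_-$ and its part of weight zero is $\{v+\Omega(v):v\in\g_0\}$. The latter contains $E_2$, so it contains
\[
[E_2,v+\Omega(v)]=\pm2v\qquad\text{for }v\in\g_{0,\pm2}.
\]
It is therefore equal to $\g_0$. By \eqref{lead} and the equality of dimensions, $\gr\fa=\g$.

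Thus $\fa$ contains a real element of $E_1+\fc^1$. The map $\ad E_1$ is invertible on $\fc_k$ for each $k\geq1$. So we can remove the higher terms one at a time, and conjugate this element to $E_1$ by an element of $C^1$. Move $\psi$ accordingly in its $C^1$-orbit in $\F$. This conjugates $\fa$ and does not change $\gr\fa$. Now $E_1\in\fa$, so the finite-dimensional algebra $\fa$ is graded. Hence $\fa=\g$.

Let $\fq'\subset\g$ correspond to the complex symmetries whose value at $x$ lies in $H_x$. The symmetry corresponding to $E_1$ vanishes at $x$, so it normalizes $\fq'$. Hence $\fq'$ is graded. It has no part of weight $-2$, its part of weight $-1$ lies in $\g_{-1,1}$, and its part of weight $0$ lies in $\g_{0,0}\oplus\g_{0,2}$ by \eqref{overK}. So $\fq'\subset\fq$. Both have codimension $1+n+r$, so $\fq'=\fq$.

A transitive action of a Lie algebra is determined locally by its isotropy subalgebra, which here is $\Re(\fq\cap\bar\fq)$. An invariant CR structure is determined by its value at one point. So near $x$ the manifold $M$ is equivalent to the model of \S\ref{part2}, which is flat. \qed

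\begin{thebibliography}{99}
\footnotesize

\bibitem{BR} I. N. Bernstein, B. I. Rosenfeld, \emph{Homogeneous spaces of infinite-dimensional Lie algebras and characteristic classes of foliations}, Russian Math. Surveys 28 (1973), no. 4, 107--142.

\bibitem{DMM} B. Doubrov, Y. Machida, T. Morimoto, \emph{Extrinsic geometry and linear differential equations}, SIGMA 17 (2021), 061.

\bibitem{DZ} B. Doubrov, I. Zelenko, \emph{Generalized pseudo-product structures and finite type distributions via abnormal extremals}, arXiv:2605.12307.

\bibitem{GK} I. M. Gelfand, D. A. Kazhdan, \emph{Certain questions of differential geometry and the computation of the cohomologies of the Lie algebras of vector fields}, Soviet Math. Dokl. 12 (1971), 1367--1370.

\bibitem{Gre} J. Gregorovi\v c, \emph{On equivalence problem for $2$-nondegenerate CR geometries with simple models}, arXiv:1906.00848.

\bibitem{GKS} J. Gregorovi\v c, M. Kol\'a\v r, D. Sykes, \emph{Models of $2$-nondegenerate CR hypersurface in $\C^N$}, arXiv:2404.06525.

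\bibitem{IZ} A. Isaev, D. Zaitsev, \emph{Reduction of five-dimensional uniformly Levi degenerate CR structures to absolute parallelisms}, J. Geom. Anal. 23 (2013), 1571--1605.

\bibitem{KKS} M. Kol\'a\v r, I. Kossovskiy, D. Sykes, \emph{New examples of $2$-nondegenerate real hypersurfaces in $\C^N$ with arbitrary nilpotent symbols}, arXiv:2304.00619.

\bibitem{MS} C. Medori, A. Spiro, \emph{The equivalence problem for 5-dimensional Levi degenerate CR manifolds}, Int. Math. Res. Not. 2014, no. 20, 5602--5647.

\bibitem{MP} J. Merker, S. Pocchiola, \emph{Explicit absolute parallelism for $2$-nondegenerate real hypersurfaces $M^5\subset\C^3$ of constant Levi rank 1}, J. Geom. Anal. 30 (2020), 2689--2730.

\bibitem{Por} C. Porter, \emph{The local equivalence problem for 7-dimensional, $2$-nondegenerate CR manifolds whose cubic form is of conformal unitary type}, Comm. Anal. Geom. 27 (2019), 1583--1638.

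\bibitem{PZ} C. Porter, I. Zelenko, \emph{Absolute parallelism for $2$-nondegenerate CR structures via bigraded Tanaka prolongation}, J. Reine Angew. Math. 777 (2021), 195--250; arXiv:1704.03999. Numbering follows the arXiv version that allows Levi kernels of any rank.

\bibitem{SZ} D. Sykes, I. Zelenko, \emph{On geometry of $2$-nondegenerate CR structures of hypersurface type and flag structures on leaf spaces of Levi foliations}, arXiv:2010.02770.

\bibitem{Tan} N. Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. 10 (1970), 1--82.

\bibitem{Yam} K. Yamaguchi, \emph{Differential systems associated with simple graded Lie algebras}, Adv. Stud. Pure Math. 22 (1993), 413--494.

\bibitem{Zel} I. Zelenko, \emph{On Tanaka's prolongation procedure for filtered structures of constant type}, SIGMA 5 (2009), 094.

\end{thebibliography}
\end{document}
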